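\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\VV}{\mathbb{V}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\shA}{\mathscr{A}}
\newcommand{\shE}{\mathscr{E}}
\newcommand{\shL}{\mathscr{L}}
\newcommand{\shM}{\mathscr{M}}
\newcommand{\shN}{\mathscr{N}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
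\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title[The inverse Galois problem]{The inverse Galois problem for arbitrary algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every group scheme of finite type over a field is the full automorphism group scheme of a proper, geometrically integral and geometrically normal scheme. The group may be non-affine, disconnected and non-reduced. The scheme is smooth outside two orbits, and this number cannot be lowered in general. The proof uses homogeneous bundles over abelian varieties, universal hypersurfaces, and the contraction of two copies of one divisor along two different fibrations.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix a ground field $k$ of any characteristic. The automorphisms of a proper scheme $X$ form a group scheme $\Aut_X$ that is locally of finite type (\cite{MO}, Theorem 3.7). By an \emph{algebraic group} we mean a group scheme of finite type, with no further restriction. Brion and Schr\"oer \cite{BS} proposed a geometric counterpart of the Inverse Galois Problem: \emph{Is every algebraic group of the form $\Aut_X$, with $X$ proper and geometrically integral?}

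They proved that every connected algebraic group is the \emph{neutral component} $\Aut^0_X$ for some projective, geometrically integral, possibly non-normal $X$, extending earlier work of Brion \cite{Br14}. For the \emph{full} automorphism group scheme, the strongest positive result is due to Florence \cite{Fl25}, who realized every affine algebraic group on a smooth projective variety.

Beyond affine groups one meets an obstruction. An abelian variety $A$ is the automorphism group scheme of a smooth projective variety if and only if it has only finitely many group automorphisms over the algebraic closure of $k$. This was shown by Lombardo and Maffei \cite{LM} over the complex numbers, by Blanc and Brion \cite{BB} over algebraically closed fields, and by Florence \cite{Fl23} in general. The condition remains necessary for singular projective varieties (\cite{BB}, Theorem A), and it already excludes the square of an elliptic curve. On these grounds, the introduction of \cite{BS} records a negative answer to the problem.

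That argument, however, needs $X$ to be projective. We show that for proper schemes the obstruction disappears, and that there is no other one:

\begin{maintheorem}
(See Thm.\ \ref{thm:main})
Let $G$ be any algebraic group over any field. Then $G=\Aut_X$ for some proper scheme $X$ that is geometrically integral and geometrically normal.
\end{maintheorem}

Our $X$ is smooth outside two closed $G$-orbits. This is optimal: if $G$ is the square of an elliptic curve, every normal solution has at least two singular orbits (Proposition \ref{prop:sharp}). Blowing up the two orbits gives a smooth projective variety $Z$ with $\Aut^0_Z=G^0$. So the variety in the theorem of Brion and Schr\"oer can be taken smooth in all characteristics, a question left open in \cite{BS}. Another consequence is that each non-abelian cohomology set $H^1(k,G)$ classifies the twisted forms of a proper variety.

Here is the idea. We choose an affine subgroup scheme $H\subset G$ for which $B=G/H$ is an abelian variety. On a bundle over $B$, unwanted automorphisms come from the group automorphisms of $B$, and equivariant blow-ups cannot remove all of them. We therefore work with a smooth projective $G$-variety $Q$ over $B\times B$. The two projections $\alpha_1,\alpha_2:Q\to B$, together with finitely many smooth subvarieties $\Delta_j\subset Q$, cut out exactly $G$ inside $\Aut_Q$. All these data are then built into a modification of $Q\times\PP^1$. The $\Delta_j$ are blown up in separate fibers. Further blow-ups make the normal sheaves of the copies of $Q$ over $0$ and $\infty$ negative along $\alpha_1$ and $\alpha_2$. Finally, we contract the first copy along $\alpha_1$ and the second along $\alpha_2$. The singularities of the resulting variety remember both projections.

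Several ingredients have precedents. Raynaud found normal varieties on which an abelian variety acts freely, with no equivariant morphism to an isogenous quotient (\cite{Ra}, XIII 3.2; see also \cite{Br10}). Gluing incompatible projective modifications is the mechanism behind Hironaka's non-projective threefold (\cite{Ha}, Appendix B). Bundles over abelian quotients are used in \cite{LM}, \cite{BB} and \cite{Fl23}. The description of affine groups as stabilizers of linear systems goes back to Chevalley and is central in \cite{Fl25}; our Proposition \ref{prop:affine} is a variant of it. The combination of Blanchard's Lemma with the rigidity of exceptional divisors comes from \cite{Br14} and \cite{BS}. We do not use the realization theorems of these papers, nor resolution of singularities.

Section \ref{sec:prel} contains four general lemmas. In Section \ref{sec:main} we state the main result, draw consequences, and show that it is sharp. The variety $Q$ is constructed in Section \ref{sec:stab}, and the varieties $Z$ and $X$ in Section \ref{sec:contr}. Section \ref{sec:aut} computes $\Aut_X$.

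\section{Preliminaries}
\label{sec:prel}

All schemes are defined over $k$, and $k^\alg$ is an algebraic closure. A \emph{variety} is a separated, geometrically integral scheme of finite type. We write $\PP(V)$ for the space of lines in $V$, and $\Theta_Z$ for the tangent sheaf of $Z$. Stabilizers and kernels are taken in the scheme-theoretic sense.

Three standard facts will be used without comment. A homomorphism with trivial kernel from an algebraic group to a group scheme locally of finite type is a closed embedding. Schematic images of equivariant morphisms between schemes of finite type are stable (\cite{BS}, Lemma 1.1). An action lifts to the blow-up of a stable center.

We also need \emph{Blanchard's Lemma}: if $f:Z\to X$ is a morphism of proper schemes with $f_*\O_Z=\O_X$, then the action of $\Aut^0_Z$ descends uniquely to $X$, giving a homomorphism $f_*:\Aut^0_Z\to\Aut^0_X$. It implies $\Aut^0_{X\times Y}=\Aut^0_X\times\Aut^0_Y$ for proper varieties $X$ and $Y$ (\cite{Br17}, Theorem 7.2.1 and Corollary 7.2.3).

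Every algebraic group $G$ has a smallest normal subgroup scheme $D$ with affine quotient. It is smooth, connected, central in $G^0$, and satisfies $H^0(D,\O_D)=k$ (\cite{Br17}, Theorem 1).

\begin{lemma}
\label{lem:structure}
There is an affine subgroup scheme $H\subset G$ such that $G=DH$, and $B=G/H=D/(D\cap H)$ is an abelian variety.
\end{lemma}

\begin{proof}
By \cite{Br17}, Theorem 2, there is an affine normal subgroup scheme $N\subset G$ with $G/N$ proper. Then $G/DN$ is affine and proper, hence finite. By \cite{Br15}, Theorem 1.1, every finite quotient of an algebraic group is the image of a finite subgroup scheme. So $G=DN\Phi$ with $\Phi\subset G$ finite. The group $H=N\Phi$ is affine, because $N$ is affine and $H/N$ is finite. Finally, $D/(D\cap H)$ is a smooth connected group, and it is proper because $G/N$ surjects onto $G/H$.
\end{proof}

The group $G$ acts on $B=G/H$, with $D$ acting by translations and $H$ by group automorphisms. Since $D\cap H$ is normal in $G$, there is also the action of $G$ on $D/(D\cap H)$ by conjugation. We write $B^\lin$ for $B$ with this second action. It factors over the finite \'etale group $G/G^0$, and agrees with the first action on $H$. The difference map
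$$
\delta:B\times B\longrightarrow B^\lin,\quad (b_1,b_2)\longmapsto b_2-b_1
$$
is equivariant for $D$ and for $H$, hence for $G$.

In the remaining lemmas of this section, $k$ is algebraically closed.

\begin{lemma}
\label{lem:rigid}
Let $E$ be an effective Cartier divisor on a projective scheme $Z$ with $H^0(E,\O_E(E))=0$. Then $E$ is stable under $\Aut^0_Z$.
\end{lemma}

\begin{proof}
The Hilbert scheme has zero tangent space at $[E]$, so this reduced point is a connected component. The orbit map of the connected scheme $\Aut^0_Z$ must factor over it.
\end{proof}

The next lemma shows that certain contractions create no infinitesimal automorphisms. For non-smooth groups it is not enough to compare Lie algebras, so we work over Artin rings, as in the treatment of blow-ups in \cite{Fl25}.

\begin{lemma}
\label{lem:extension}
Let $f:Z\to X$ be a morphism of proper varieties, with $Z$ smooth and $f_*\O_Z=\O_X$. Suppose that $f$ is an isomorphism outside a closed subscheme $\Sigma\subset X$ whose preimage $E$ is an effective Cartier divisor, and that
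$$
H^0(E,\Theta_Z(\nu E)|_E)=0\quad\text{for all }\nu\geq 1.
$$
Then $f_*:\Aut^0_Z\to\Aut^0_X$ is an isomorphism.
\end{lemma}

\begin{proof}
The open set $Z\sm E=X\sm\Sigma$ is schematically dense in $Z$ and in $X$, and stays so after taking the product with any scheme. Hence $f_*$ has trivial kernel and is a closed embedding. As $\Aut^0_X$ is connected, it suffices to show that the image contains all infinitesimal neighborhoods of the identity.

So let $\Lambda$ be a local Artin $k$-algebra with maximal ideal $\mathfrak m$ and residue field $k$, and let $g\in\Aut_X(\Lambda)$ be the identity modulo $\mathfrak m$. Set $\O_Z(*E)=\bigcup_\nu\O_Z(\nu E)$. Restricting $g$ to $Z\sm E$ gives an automorphism of the sheaf of $\Lambda$-algebras $\O_Z(*E)\otimes\Lambda$. We claim that it preserves $\O_Z\otimes\Lambda$. It then defines an element of $\Aut^0_Z(\Lambda)$, which maps to $g$ by density.

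We argue by induction on the length of $\Lambda$, the case $\Lambda=k$ being trivial. Choose $0\neq\epsilon\in\mathfrak m$ with $\epsilon\mathfrak m=0$, and assume the claim modulo $\epsilon$. Let $U\subset Z$ be an affine open set. By smoothness, the automorphism of $\O_U\otimes\Lambda/(\epsilon)$ induced by $g$ lifts to an automorphism $h_U$ of $\O_U\otimes\Lambda$. Then $g-h_U=\epsilon\theta_U$ for a derivation $\theta_U\in H^0(U,\Theta_Z(*E))$. The differences $\theta_U-\theta_{U'}$ are regular, so the $\theta_U$ define a global section of $\Theta_Z(*E)/\Theta_Z$. This sheaf has an exhaustive increasing filtration with quotients $\Theta_Z(\nu E)|_E$, $\nu\geq1$, so the section vanishes. Thus each $\theta_U$ is regular, which proves the claim.
\end{proof}

Our last lemma is a simple case of an argument of Matsusaka and Mumford \cite{MM}.

\begin{lemma}
\label{lem:constant}
Let $Q$ be a smooth projective variety, and $g$ a birational automorphism of $Q\times\PP^1$ over $\PP^1$. Suppose that $g$ is an isomorphism in codimension one, and is biregular over a dense open set $U\subset\PP^1$. Then $g=g_Q\times\id$ for an automorphism $g_Q$ of $Q$.
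\end{lemma}

\begin{proof}
After composing with an automorphism of $Q$, we may assume that $g$ is the identity on the fiber over some point of $U$. Let $\shA$ be very ample on $Q$. Pull-back along $g$ is defined on invertible sheaves and is bijective on their global sections. Using $\Pic(Q\times\PP^1)=\Pic(Q)\oplus\mathbb Z$ and restricting to the chosen fiber, we get $g^*(\shA\boxtimes\O)\simeq\shA\boxtimes\O(\nu)$ for some $\nu$. Counting sections gives $\nu=0$. So the rational map $\pr_Q\circ g$ is defined by sections of $\shA\boxtimes\O$, and does not depend on the coordinate of $\PP^1$. It therefore equals $\pr_Q$.
\end{proof}

\section{The main result}
\label{sec:main}

The precise form of our result is as follows.

\begin{theorem}
\label{thm:main}
Let $G$ be an algebraic group over a field $k$. There is a proper, geometrically normal variety $X$ with a $G$-action such that $G\to\Aut_X$ is an isomorphism. Moreover, one can arrange the following:
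\begin{enumerate}
\item The action is free on a dense open set, and $X$ is covered by $G$-stable quasiprojective open sets.
\item The non-smooth locus of $X$ is the disjoint union $\Sigma$ of two closed orbits, each isomorphic to an abelian variety.
\item The blow-up $Z=\Bl_\Sigma(X)$ is smooth and projective, and $\Aut^0_Z=G^0$.
\end{enumerate}
\end{theorem}

The proof occupies Sections \ref{sec:stab}--\ref{sec:aut}. We first note two consequences. The first is contained in (3).

\begin{corollary}
Every connected algebraic group is isomorphic to $\Aut^0_Z$ for some smooth projective variety $Z$.
\end{corollary}

\begin{corollary}
Let $G$ and $X$ be as in the theorem. For each field extension $k\subset k'$, the fppf cohomology set $H^1(k',G)$ is in natural bijection with the set of isomorphism classes of $k'$-schemes that become isomorphic to $X$ over an algebraic closure of $k'$.
\end{corollary}

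\begin{proof}
Since $\Aut_X=G$, we only have to check that the twist of $X_{k'}$ by a $G$-torsor is a scheme. The torsor splits over a finite extension. The resulting descent datum is effective on each $G$-stable quasiprojective open set (\cite{SGA1}, Expos\'e VIII, Corollaire 7.7), and these cover $X$.
\end{proof}

Two singular orbits are needed in general. This follows by adapting the argument of \cite{LM} and \cite{BB}.

\begin{proposition}
\label{prop:sharp}
Suppose $k$ is algebraically closed. Let $A$ be an abelian variety with infinitely many group automorphisms, and $X$ a proper normal variety with $\Aut_X=A$. Then $X$ is not projective, and its singular locus contains at least two orbits.
\end{proposition}

\begin{proof}
A normal $A$-variety is covered by stable quasiprojective open sets (\cite{Br10}, Theorem 1). So if either assertion fails, some non-empty stable quasiprojective open set $U$ contains the singular locus. Since the action is faithful, $U$ has an equivariant morphism to the quotient of $A$ by a finite subgroup scheme (loc.\ cit., Theorem 2). Composing with an isogeny, we get $\psi:U\to A$ with $\psi(a\cdot x)=na+\psi(x)$ for some $n\geq1$. Rational maps to abelian varieties are defined at all smooth points, so $\psi$ extends to $X$.

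The ring $\End(A)/n\End(A)$ is finite. Hence the group automorphisms of the form $u=1+nv$, with $v\in\End(A)$, form an infinite group. Put $g_u(x)=v(\psi(x))\cdot x$. Then $\psi\circ g_u=u\circ\psi$, and it follows that $g_u\circ g_{u'}=g_{uu'}$. So $g_u$ is an automorphism of $X$. For $u\neq 1$ it does not cover a translation of $A$, which contradicts $\Aut_X=A$.
\end{proof}

\section{Stabilizers of smooth subvarieties}
\label{sec:stab}

From now on we fix an algebraic group $G$ over an arbitrary field $k$, and take $D$, $H$ and $B$ as in Lemma \ref{lem:structure}. We first describe $H$ as the common stabilizer of some smooth subvarieties, and then pass to $G$.

Choose a $G$-linearized very ample sheaf $\shL$ on $B^\lin$. One obtains it by pulling back a sufficiently ample sheaf from the quotient of $B^\lin$ by $G/G^0$. Let $V$ be the direct sum of $H^0(B,\shL)^\vee$ and a non-zero faithful representation of $H$, and put $n=\dim(V)\geq2$. Then $H\subset\GL(V)$, and $\dim(H)<n^2$ because $V$ is decomposable. The group $\GL(V)$ acts on
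$$
P=\PP(k\oplus V^{\oplus n}),
$$
with trivial action on the summand $k$. A basis of $V$ identifies $V^{\oplus n}$ with $\End(V)$. In this way $\GL(V)$ becomes the open set of points $(1:g)\in P$ with $g$ invertible, and it acts on this set by left translations. The first copy of $V$ gives an $H$-equivariant closed embedding $\iota:B\to P$, with $\iota^*\O_P(1)=\shL$ as $H$-linearized sheaves.

Let $R_3,\ldots,R_r\subsetneq P$ be the following $H$-stable closed subschemes: the point $\PP(k)$, the $n$ copies of $\PP(V)$ given by the summands, the diagonal copy of $\PP(V)$, and the schematic closure of $H\subset\GL(V)$.

\begin{lemma}
\label{lem:linear}
The common stabilizer of $R_3,\ldots,R_r$ in $\Aut_P$ is $H$.
\end{lemma}

\begin{proof}
Locally on $T$, a $T$-valued point of the common stabilizer comes from a linear automorphism of $(k\oplus V^{\oplus n})\otimes\O_T$. It preserves the summands and the diagonal, so after scaling it has the form $(1,g,\ldots,g)$ with $g\in\GL(V)(T)$. The closure of $H$ meets $\GL(V)$ in $H$. Thus left translation by $g$ preserves $H_T$, whence $g\in H(T)$.
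\end{proof}

The closure of $H$ may be singular and non-reduced, so we replace the $R_j$ by linear systems. For $d\geq 2$, let $S=H^0(P,\O_P(d))$, and let $J_j\subsetneq S$ be the subspace of forms vanishing on $R_j$. Fix $d$ so large that, for all $3\leq j\leq r$, the base scheme of $J_j$ is $R_j$ and
$$
2\dim(J_j)>\dim(S).
$$
This is possible because $\dim(R_j)<\dim(P)$. Put $P'=\PP(S)$, and note that $\dim(P')>\dim(P)\geq4$. In the $H$-variety
$$
Y=P\times P'\times B
$$
with points $(x,s,b)$, consider the $H$-stable closed subschemes
\begin{gather*}
C_1=\{s(x)=0\},\qquad C_2=\{s(\iota(b))=0\},\\
C_j=P\times\PP(J_j)\times B\quad(3\leq j\leq r).
\end{gather*}
Each $C_j$ is a projective bundle over $P\times B$, hence smooth over $B$ with geometrically connected fibers. Write $\chi$ and $\chi_j$ for the $\ell$-adic Euler characteristics of the geometric fibers of $Y\to B$ and $C_j\to B$. The ratio $\chi_j/\chi$ equals $1-1/\dim(S)$ for $j\leq2$, and $\dim(J_j)/\dim(S)$ otherwise. Therefore
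\begin{equation}
\label{eq:euler}
2\chi_j>\chi\quad\text{for all }1\leq j\leq r.
\end{equation}

\begin{proposition}
\label{prop:affine}
The common stabilizer of $C_1,\ldots,C_r$ in $\Aut_Y$ is $H$.
\end{proposition}

\begin{proof}
We first check that $\Aut_Y=\Aut_P\times\Aut_{P'}\times\Aut_B$. The neutral components agree by Blanchard's Lemma, so it suffices to compare points over $k^\alg$. Morphisms $P\times P'\to B$ are constant, so each automorphism of $Y$ covers an automorphism of $B$. An automorphism over $B$ is a morphism from $B$ to $\Aut_{P\times P'}$. This group equals $\Aut_P\times\Aut_{P'}$, as the factors have different dimensions. It is affine, so the morphism is constant.

Now let $(u,u',v)$ be a $T$-valued point stabilizing all $C_j$. The automorphism $u$ induces an automorphism $u_*$ of the space $P'_T$ of hypersurfaces of degree $d$. Both $(u,u')$ and $(u,u_*)$ preserve the universal hypersurface, the former because $C_1$ is stabilized. Hence $u'=u_*$. For $j\geq 3$, it follows that $u$ preserves the linear system $J_j$, and thus its base scheme $R_j$. By Lemma \ref{lem:linear} we may multiply with an element of $H(T)$ and assume $u=\id$ and $u'=\id$.

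Regard $C_2$ as a family of hyperplanes in $P'$ parametrized by $B$. Its classifying map $B\to\PP(S^\vee)$ is the composition of $\iota$ with the Veronese embedding. This closed embedding is invariant under $v$, so $v=\id$.
\end{proof}

By descent along the $H$-torsor $G\to B$, the representations $k\oplus V^{\oplus n}$ and $S$ define $G$-linearized locally free sheaves $\shE$ and $\shE'$ on $B$. Put
$$
W=\PP(\shE)\times_B\PP(\shE')=G\times^H(P\times P')\quad\text{and}\quad Q=W\times B.
$$
Then $Q$ is a smooth projective variety, on which $G$ acts diagonally. The structure map $\pi:W\to B$ gives a smooth equivariant morphism
$$
\alpha=(\alpha_1,\alpha_2)=\pi\times\id:Q\longrightarrow B\times B
$$
with fibers $P\times P'$. The fiber of $\alpha_1$ over the origin is the $H$-variety $Y$, so $Q=G\times^HY$. Since $H$ acts freely on $\GL(V)\times P'\times B$, the group $G$ acts freely on a dense open set of $Q$. In particular $G\subset\Aut_Q$.

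Restriction to $Y$ identifies $G$-stable closed subschemes and $G$-linearized sheaves on $Q$ with their counterparts for $H$ on $Y$. Let
$$
\Delta_j=G\times^HC_j\subset Q\quad(1\leq j\leq r).
$$
By descent, $\Delta_j\to B\times B$ is smooth and has the same geometric fibers as $C_j\to B$. So the $\Delta_j$ are smooth varieties, even if $G$ is not smooth.

\begin{proposition}
\label{prop:stabilizer}
Let $g\in\Aut_Q(T)$ stabilize $\Delta_1,\ldots,\Delta_r$. Suppose there are $g_1,g_2\in\Aut_B(T)$ with $\alpha_i\circ g=g_i\circ\alpha_i$ for $i=1,2$. Then $g\in G(T)$.
\end{proposition}

\begin{proof}
The automorphisms satisfying the hypotheses form a group functor containing $G$. We start with an observation on such automorphisms:

\smallskip
$(*)$ \emph{If $g_1(0)=0$, then $g$ acts on $Y_T$ as an element of $H(T)$, and $g_2(0)=0$.}
\smallskip

\noindent
Indeed, the first assertion is Proposition \ref{prop:affine}. The second follows because $\alpha_2|_Y$ is the projection to $B$, and $H$ fixes the origin.

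Next we show that always $g_1=g_2$. Let $b\in B(T')$ for some $T'\to T$. After passing to an fppf covering, there are $\gamma,\gamma'\in G(T')$ with $\gamma\cdot0=b$ and $\gamma'\cdot0=g_1(b)$. Applying $(*)$ to $\gamma'^{-1}g\gamma$ gives $g_2(b)=\gamma'\cdot 0=g_1(b)$.

The assertion of the proposition is fppf local on $T$. So we may assume that $T$ is affine and, after multiplying with an element of $G(T)$, that $g_1(0)=0$. By $(*)$ we may further assume that $g$ is the identity on $Y_T$. Then $g_2=\id$, hence $g_1=\id$. Using $(*)$ once more, we get a morphism
$$
D\times T\longrightarrow H,\quad \gamma\longmapsto(\gamma^{-1}g\gamma)|_Y.
$$
It factors over $T$, because $H$ is affine and $H^0(D,\O_D)=k$. Evaluating at the neutral element of $D$, we see that it is trivial. So $g(\gamma\cdot y)=\gamma\cdot y$ for all points $\gamma$ of $D$ and $y$ of $Y$. The action map $D\times Y\to Q$ is a base change of $D\to B$, hence faithfully flat. Thus $g=\id$.
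\end{proof}

The subvarieties $\Delta_1$ and $\Delta_2$ are divisors. The following property will allow us to contract along either projection.

\begin{proposition}
\label{prop:ample}
The sheaf $\shM=\O_Q(\Delta_1+\Delta_2)$ is relatively ample for both $\alpha_1$ and $\alpha_2$. Its restriction to each geometric fiber $P\times P'$ of $\alpha$ is $\O(d,2)$.
\end{proposition}

\begin{proof}
We may assume $k=k^\alg$. The equations of $C_1$ and $C_2$ are $H$-invariant sections of $\O(d,1)\boxtimes\O_B$ and $\O(0,1)\boxtimes\shL^{\otimes d}$. Setting $\shN=\O_W(d,2)$, we get
$$
\shM\simeq\pr_W^*\shN\otimes\alpha^*\delta^*\shL^{\otimes d},
$$
because both sides are $G$-linearized and agree on $Y$ as $H$-linearized sheaves. This gives the second assertion. For the first, it suffices by homogeneity to check ampleness on the fibers of $\alpha_1$ and $\alpha_2$ over the origin. On $\alpha_1^{-1}(0)=Y$ we get the ample sheaf $\O(d,2)\boxtimes\shL^{\otimes d}$. On $\alpha_2^{-1}(0)=W$ we get $\shN\otimes\pi^*\shL'$, where $\shL'=(-1)^*\shL^{\otimes d}$ is ample on $B$.

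We claim that $\shN$ is nef. As $D$-linearized sheaves on $B=D/(D\cap H)$, the duals of $\shE$ and $\shE'$ come from representations of the commutative affine group scheme $D\cap H$. Its simple representations have dimension one. So these sheaves are iterated extensions of $D$-linearized invertible sheaves. The latter are invariant under translations, hence numerically trivial. Now pull back to a smooth projective curve. Any invertible quotient of such an iterated extension receives a non-zero map from an invertible sheaf of degree zero, and thus has non-negative degree. This applies to $\O_W(1,0)$ and $\O_W(0,1)$, and proves the claim.

Since $\shN$ is $\pi$-ample, $\shN\otimes\pi^*\shL'^{\otimes m}$ is ample for some $m\geq1$. Tensoring with the nef sheaf $\shN^{\otimes(m-1)}$, we conclude that $(\shN\otimes\pi^*\shL')^{\otimes m}$ is ample.
\end{proof}

\section{Blow-ups and contractions}
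\label{sec:contr}

We now construct the varieties of Theorem \ref{thm:main}, in three steps. For an invertible sheaf $\shN$ on $Q$, write $\VV(\shN)$ for the relative spectrum of $\bigoplus_{\nu\geq0}\shN^{\otimes\nu}$.

\medskip\noindent
{\bf Step 1.}
We begin with the local models for the singularities. By Proposition \ref{prop:ample} there are integers $m_2>m_1\geq1$ such that the graded $\O_B$-algebras
$$
\shA_i=\bigoplus_{\nu\geq0}(\alpha_i)_*(\shM^{\otimes m_i\nu})\quad(i=1,2)
$$
are generated in degree one. Their degree zero part is $\O_B$. The relative cone $\Spec(\shA_i)$ is quasiprojective, and its vertex $\Sigma_i$ is a copy of $B$. The canonical morphism
$$
f_i:\VV(\shM^{\otimes m_i})\longrightarrow\Spec(\shA_i)
$$
is the blow-up of $\Sigma_i$. Its exceptional divisor is the zero section $Q$, which maps to $\Sigma_i=B$ via $\alpha_i$ (\cite{EGA}, Sections 8.7 and 8.8). By construction, $(f_i)_*\O=\O$.

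\medskip\noindent
{\bf Step 2.}
Next we define $Z$. Let $t$ be the coordinate on $\PP^1$. Choose disjoint non-empty finite \'etale closed subschemes $F_1,\ldots,F_r\subset\GG_m\subset\PP^1$ whose union $F$ satisfies
\begin{equation}
\label{eq:sum}
\sum_{\tau\in F(k^\alg)}\tau\neq0.
\end{equation}
This is possible over every field: take $r$ distinct closed points of $\GG_m\sm\{1\}$ with separable residue fields, and add the point $1$ to $F_1$ if the sum vanishes.

Let $Z$ arise from $Q\times\PP^1$ by the following blow-ups:
\begin{enumerate}
\item[(a)] Blow up the disjoint centers $\Delta_j\times F_j$, for $1\leq j\leq r$.
\item[(b)] Blow up $\Delta_1\times\{0\}$. The strict transform of $Q\times\{0\}$ is again a copy of $Q$; blow up the subvariety $\Delta_2$ in this copy. Continue in the same way, alternating $\Delta_1$ and $\Delta_2$, until each has been used $m_1$ times.
\item[(c)] Do the same over $\infty$, with $m_2$ in place of $m_1$.
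\end{enumerate}
Write $E_1,E_2\subset Z$ for the strict transforms of $Q\times\{0\}$ and $Q\times\{\infty\}$, and $E=E_1\cup E_2$. The projection identifies each $E_i$ with $Q$.

Let $G$ act trivially on $\PP^1$. All centers are $G$-stable and smooth over $B\times B$. So $Z$ is a smooth projective $G$-variety, and $Z\to B\times B$ is smooth. The fiber $Z_z$ over a geometric point $z$ of $B\times B$ arises from $P\times P'\times\PP^1$ by the corresponding blow-ups. Each irreducible center adds one component to a fiber over $\PP^1$. Hence the number of irreducible components in the fiber of $Z_z\to\PP^1$ over $\tau$ is
\begin{equation}
\label{eq:components}
\begin{cases}
2m_1+1&\text{if }\tau=0;\\
2m_2+1&\text{if }\tau=\infty;\\
2&\text{if }\tau\in F;\\
1&\text{otherwise.}
\end{cases}
\end{equation}
These four numbers are distinct.

\begin{lemma}
\label{lem:neighborhood}
For $i=1,2$, the identification $E_i=Q$ extends to an isomorphism between a $G$-stable open neighborhood $Z_i$ of $E_i$, with $Z_i\cap E=E_i$, and an open neighborhood of the zero section in $\VV(\shM^{\otimes m_i})$.
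\end{lemma}

\begin{proof}
Let $\shN$ be an invertible sheaf and $\Delta$ a smooth divisor on $Q$. Blow up $\VV(\shN)$ along the copy of $\Delta$ in the zero section. Locally, this is the blow-up of a polynomial ring $R[u]$ along an ideal $(s,u)$, where $s\in R$ is an equation for $\Delta$. The complement of the strict transform of $\{s=0\}$ is the spectrum of $R[u/s]$. These charts glue to a copy of $\VV(\shN(\Delta))$, whose zero section is the strict transform of the previous zero section.

Start with $Q\times(\PP^1\sm\{\infty\})=\VV(\O_Q)$ and apply this $2m_1$ times. We see that after the blow-ups in (b), the divisor $E_1$ has the open neighborhood $\VV(\shM^{\otimes m_1})$. It is $G$-stable, since only $G$-stable divisors were removed. Deleting the fibers over $F$ gives $Z_1$. For $Z_2$, use the coordinate $1/t$.
\end{proof}

\noindent
{\bf Step 3.}
Finally we contract $E$. Since $f_i$ is proper and is an isomorphism off the zero section, $X_i=f_i(Z_i)$ is an open neighborhood of $\Sigma_i$ in $\Spec(\shA_i)$, with preimage $Z_i$. Glue $X_1$ and $X_2$ to $Z\sm E$ along the open sets $X_i\sm\Sigma_i=Z_i\sm E_i$. This gives a scheme $X$ of finite type and a morphism
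$$
f:Z\longrightarrow X.
$$
By Step 1, it is the blow-up of $\Sigma=\Sigma_1\cup\Sigma_2$, with exceptional divisor $E$. Moreover, $f_*\O_Z=\O_X$ and $f|_{E_i}=\alpha_i$.

\begin{proposition}
\label{prop:X}
The scheme $X$ is a proper, geometrically normal variety with non-smooth locus $\Sigma$. The $G$-action on $Z$ descends to $X$, and assertions (1) and (2) of Theorem \ref{thm:main} hold.
\end{proposition}

\begin{proof}
The morphism $f$ is proper and surjective. So the diagonal of $X$, being the image of the diagonal of $Z$, is closed. Thus $X$ is separated, and then proper because $Z$ is. The equality $f_*\O_Z=\O_X$ persists under field extensions, and $Z$ is a smooth variety. Hence $X$ is geometrically integral and geometrically normal.

Clearly $X\sm\Sigma$ is smooth. If $X$ were smooth at a geometric point of the smooth subscheme $\Sigma_i$, the fiber of the blow-up $f$ over this point would be a projective space. But the fibers of $\alpha_i$ are isomorphic to $Y$ or $W$, which have Picard number at least two.

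The composition $G\times Z\to Z\to X$ is constant on the fibers of $\id\times f$, because $E_i$ is $G$-stable and $\alpha_i$ is equivariant. Since $\id\times f$ is proper with $(\id\times f)_*\O=\O$, this composition factors uniquely over $G\times X$ (\cite{EGA}, Lemme 8.11.1). By uniqueness, we obtain an action on $X$. Each $\Sigma_i=G/H$ is an orbit. The open sets $X_1$, $X_2$ and $X\sm\Sigma$ are stable and quasiprojective. Finally, $X$ contains $Q\times(\GG_m\sm F)$ as a stable open set, so the action is free on a dense open set.
\end{proof}

\section{The automorphism group scheme}
\label{sec:aut}

By Proposition \ref{prop:X} we have a closed embedding $G\subset\Aut_X$. Our constructions commute with field extensions, and the remaining assertions may be checked over $k^\alg$. So in this section we assume that $k$ is algebraically closed.

For $\tau\in F_j$, the fiber of $t:Z\to\PP^1$ over $\tau$ has two components: the strict transform $Q_\tau=\Bl_{\Delta_j}(Q)$, and the exceptional divisor $E'_\tau$. The latter is a $\PP^{c_j}$-bundle over $\Delta_j$, where $c_j\geq1$ is the codimension of $\Delta_j$ in $Q$.

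\begin{proposition}
\label{prop:connected}
We have $\Aut^0_X=\Aut^0_Z=G^0$.
\end{proposition}

\begin{proof}
For the first equality we verify the hypothesis of Lemma \ref{lem:extension}. The divisor $E_i=Q$ is covered by the closed fibers $P\times P'$ of $\alpha$. By Lemma \ref{lem:neighborhood}, its normal sheaf is $\shM^{\otimes-m_i}$, which restricts to $\O(-m_id,-2m_i)$ on such a fiber. The restriction of $\Theta_Z$ to the fiber has a filtration with quotients
$$
\pr_P^*\Theta_P,\quad\pr_{P'}^*\Theta_{P'},\quad\O^{\oplus2\dim(B)},\quad\O(-m_id,-2m_i).
$$
By the K\"unneth formula, none of them has non-zero sections after twisting with $\O(-\nu m_id,-2\nu m_i)$, $\nu\geq1$. So every section of $\Theta_Z(\nu E)|_E$ vanishes on all these fibers, and hence is zero. Thus $\Aut^0_X=\Aut^0_Z$.

The normal sheaves of the $E_i$ and the $E'_\tau$ have no non-zero sections, because they are anti-ample on the fibers of $E_i\to B\times B$ and $E'_\tau\to\Delta_j$, respectively. By Lemma \ref{lem:rigid}, all these divisors are stable under $\Aut^0_Z$. Blanchard's Lemma for the birational morphism $Z\to Q\times\PP^1$ gives an embedding
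$$
\Aut^0_Z\subset\Aut^0_{Q\times\PP^1}=\Aut^0_Q\times\PGL_2.
$$
This subgroup scheme stabilizes the schematic images of $E'_\tau$ in $Q$ and in $\PP^1$, which are $\Delta_j$ and $\{\tau\}$. Since $F$ has at least three points, it acts trivially on $\PP^1$. So $\Aut^0_Z$ is a subgroup scheme of $\Aut_Q$ that stabilizes all $\Delta_j$.

It also acts on $X$ and stabilizes the image $\Sigma_i$ of $E_i$. The projection $E_i\to Q$ and the map $f:E_i\to\Sigma_i$ are equivariant. Hence the action on $Q$ descends along both $\alpha_1$ and $\alpha_2$. Proposition \ref{prop:stabilizer} now gives $\Aut^0_Z\subset G$. The inclusion $G^0\subset\Aut^0_Z$ holds by construction.
\end{proof}

\begin{proposition}
\label{prop:points}
Every automorphism of $X$ belongs to $G(k)$.
\end{proposition}

\begin{proof}
An automorphism of $X$ preserves the reduced singular locus $\Sigma$. So it lifts to an automorphism $g$ of $Z=\Bl_\Sigma(X)$ with $g(E)=E$.

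We first show $t\circ g=t$. The closed fibers $Z_z$ of $Z\to B\times B$ are rational varieties, so they have no non-constant morphisms to $B\times B$. Thus $g$ maps each $Z_z$ isomorphically onto some $Z_{z'}$. The fibers of $t:Z_z\to\PP^1$ over $\GG_m\sm F$ are copies of $P\times P'$, and these have no non-constant morphisms to $\PP^1$. Hence $t\circ g=\mu\circ t$ on $Z_z$ for some rational function $\mu$, which may depend on $z$. The same applies to $g^{-1}$, so $\mu\in\PGL_2(k)$. By \eqref{eq:components}, the automorphism $\mu$ fixes $0$ and $\infty$ and preserves $F$. So it is the multiplication by a scalar, and this scalar is $1$ by \eqref{eq:sum}. As $z$ was arbitrary, we get $t\circ g=t$. In particular $g(E_i)=E_i$.

Next, let $\tau\in F_j$. The fibers of $Q_\tau$ and $E'_\tau$ over $B\times B$ have Euler characteristics
$$
\chi+(c_j-1)\chi_j\quad\text{and}\quad(c_j+1)\chi_j.
$$
These differ by \eqref{eq:euler}. Since $g$ permutes the $Z_z$, it cannot interchange $Q_\tau$ and $E'_\tau$, and so preserves both.

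Thus $g$ preserves the strict transform of every closed fiber of $Q\times\PP^1\to\PP^1$. The induced birational automorphism of $Q\times\PP^1$ is biregular over $\GG_m\sm F$, and therefore an isomorphism in codimension one. By Lemma \ref{lem:constant}, it has the form $g_Q\times\id$.

From $g(E'_\tau)=E'_\tau$ we get $g_Q(\Delta_j)=\Delta_j$ for all $j$. The restriction of $g$ to $E_i=Q$ is $g_Q$. As $g$ comes from $X$, this restriction covers an automorphism of $\Sigma_i=B$ via $f|_{E_i}=\alpha_i$. So $g_Q$ descends along both $\alpha_1$ and $\alpha_2$, and Proposition \ref{prop:stabilizer} yields $g_Q\in G(k)$. This element agrees with the given automorphism on a dense open set of $X$, hence everywhere.
\end{proof}

\emph{Proof of Theorem \ref{thm:main}.}
By Propositions \ref{prop:connected} and \ref{prop:points}, the closed subgroup scheme $G\subset\Aut_X$ contains the neutral component and all $k^\alg$-points. Hence $G=\Aut_X$. Proposition \ref{prop:X} shows that $X$ is a proper, geometrically normal variety satisfying (1) and (2). Assertion (3) follows from the construction of $Z$ and Proposition \ref{prop:connected}.
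\qed

\begin{thebibliography}{99}

\bibitem{BB}
J.\ Blanc, M.\ Brion:
Abelian varieties as automorphism groups of smooth projective varieties in arbitrary characteristics.
Ann.\ Fac.\ Sci.\ Toulouse Math.\ (6) 32 (2023), 607--622.

\bibitem{Br10}
M.\ Brion:
Some basic results on actions of nonaffine algebraic groups.
In: Symmetry and spaces, Progr.\ Math.\ 278. Birkh\"auser, 2010.

\bibitem{Br14}
M.\ Brion:
On automorphisms and endomorphisms of projective varieties.
In: Automorphisms in birational and affine geometry, Springer Proc.\ Math.\ Stat.\ 79. Springer, 2014.

\bibitem{Br15}
M.\ Brion:
On extensions of algebraic groups with finite quotient.
Pacific J.\ Math.\ 279 (2015), 135--153.

\bibitem{Br17}
M.\ Brion:
Some structure theorems for algebraic groups.
In: Algebraic groups: structure and actions, Proc.\ Sympos.\ Pure Math.\ 94. Amer.\ Math.\ Soc., 2017.

\bibitem{BS}
M.\ Brion, S.\ Schr\"oer:
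The inverse Galois problem for connected algebraic groups.
arXiv:2205.08117, revised version of 23 May 2024.

\bibitem{Fl23}
M.\ Florence:
Realisation of Abelian varieties as automorphism groups.
Ann.\ Fac.\ Sci.\ Toulouse Math.\ (6) 32 (2023), 623--638.

\bibitem{Fl25}
M.\ Florence:
Realisation of linear algebraic groups as automorphism groups.
Doc.\ Math.\ 30 (2025), 1201--1230.

\bibitem{EGA}
A.\ Grothendieck:
\'El\'ements de g\'eom\'etrie alg\'ebrique II.
Publ.\ Math.\ Inst.\ Hautes \'Etudes Sci.\ 8 (1961).

\bibitem{SGA1}
A.\ Grothendieck:
Rev\^etements \'etales et groupe fondamental (SGA 1).
Lecture Notes in Math.\ 224. Springer, 1971.

\bibitem{Ha}
R.\ Hartshorne:
Algebraic geometry.
Springer, 1977.

\bibitem{LM}
D.\ Lombardo, A.\ Maffei:
Abelian varieties as automorphism groups of smooth projective varieties.
Int.\ Math.\ Res.\ Not.\ (2020); arXiv:1801.02040.

\bibitem{MO}
H.\ Matsumura, F.\ Oort:
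Representability of group functors, and automorphisms of algebraic schemes.
Invent.\ Math.\ 4 (1967), 1--25.

\bibitem{MM}
T.\ Matsusaka, D.\ Mumford:
Two fundamental theorems on deformations of polarized varieties.
Amer.\ J.\ Math.\ 86 (1964), 668--684.

\bibitem{Ra}
M.\ Raynaud:
Faisceaux amples sur les sch\'emas en groupes et les espaces homog\`enes.
Lecture Notes in Math.\ 119. Springer, 1970.

\end{thebibliography}

\end{document}
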